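# Sharp phase diagram of conformation dynamics in asymmetric three-body bead-spring models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar chain of three beads and two springs, with mass asymmetry $\delta$ and vibration amplitude $\epsilon$. Simulations by Sogo and Yamaguchi showed three types of conformation dynamics, distinguished by how the vibration modes exchange energy. We derive the phase diagram rigorously for small $\epsilon$ and generic excitation. The two boundaries lie at $\delta\asymp\epsilon^{3/2}$ and $\delta^2=C\epsilon\ln(1/\epsilon)+O(\epsilon)$, with an explicit constant $C$. In the two outer zones, most motions keep their type for all time. In the middle zone, the corresponding invariant tori are absent, and the mode exchange can be prescribed over $1/\epsilon$ passages. The proof rests on a Landau–Zener formula that includes the reaction of the modes on the bending angle and keeps a small relative error at both boundaries.

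## I. Introduction

Fast vibration can hold a mechanical system in a shape that its potential does not favor, as in the Kapitza pendulum [1]. In a bead-spring chain the vibration is internal, and the favored conformation depends on which normal modes are excited [2,3]. The effect also appears in recent simulations with a solvent [4].

Sogo and Yamaguchi [5] studied three-body chains with unequal end masses, whose two eigenfrequencies have an avoided crossing at the right-angled conformation. They derived the averaged force formally, and used finite-time simulations to divide the plane of asymmetry and amplitude into three zones. At the right angle, energy moves from one eigenfrequency branch to the other completely in Zone I, irregularly in Zone II, and not at all in Zone III. The last zone supports a scissor-like motion. The boundaries were defined by a numerical threshold, and the design of conformation dynamics was left open.

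General theory does not locate these boundaries. The effective potential is justified over bounded intervals of the slow time [6,7]. Arnold's theorem on perpetual adiabatic invariance [8] concerns a single fast frequency. The Landau–Zener formula [9] describes one passage with a prescribed sweep. Repeated passages through resonances are usually treated by the heuristic criterion of phase stretching [10,11], and a stochastic map has been used for a two-level atom in a standing wave [12].

We answer three questions:

1. How much action is transferred in one passage, when the modes react on the bending angle? (Lemma 3.)
2. Where are the boundaries if the observation time is unlimited? (Theorem 1 and Corollary 1.)
3. Which conformation dynamics can be designed in Zone II? (Theorem 2 and Corollary 2.)

A single passage suggests that Zone II is the strip $\delta^2\asymp\epsilon$. It turns out to be parametrically wider on both sides. To our knowledge, neither boundary has been derived before.

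Several tools are borrowed. Integration along complex paths of real phase is the method of Slutskin and Neishtadt [13]. We apply the Kolmogorov–Arnold–Moser (KAM) theorem [14] to a rescaled return map, as is done for separatrix crossings [15]. Theorem 2 follows the idea of the anti-integrable limit [16].

Section II introduces the model. Section III describes the motion between and during passages. Section IV derives the phase diagram, and Sec. V summarizes. The lemmas are proved in the appendices.

## II. Model

Three beads of masses $m_1,m_2,m_3$ move on a plane. They are joined by two springs of lengths $l_1,l_2$, with the same real-analytic potential $U$. We choose units with $m_2=1$, $U(1)=U'(1)=0$ and $U''(1)=1$.

The bending angle $\phi$ vanishes at the straight conformation. The bending potential is $\epsilon^2v(\phi)$, where $v$ is analytic, even and $2\pi$-periodic, with $v(\pi/2)=0$. Put

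$$
\Lambda=1+\frac12\left(\frac1{m_1}+\frac1{m_3}\right),\qquad
\delta=\frac12\left(\frac1{m_1}-\frac1{m_3}\right), \tag{1}
$$

and label the ends so that $\delta\ge0$. At zero total momentum and angular momentum, the Hamiltonian is [17]

$$
\begin{aligned}
H={}&\frac{\Lambda+\delta}{2}\left(p_1^2+\frac{p_\phi^2}{l_1^2}\right)
+\frac{\Lambda-\delta}{2}\left(p_2^2+\frac{p_\phi^2}{l_2^2}\right)
-\left(p_1p_2-\frac{p_\phi^2}{l_1l_2}\right)\cos\phi\\
&+p_\phi\left(\frac{p_1}{l_2}+\frac{p_2}{l_1}\right)\sin\phi+U(l_1)+U(l_2)+\epsilon^2v(\phi).
\end{aligned} \tag{2}
$$

We work on the surface $H=\epsilon^2E$ with $E$ fixed, so $\epsilon$ plays the role of the amplitude $A$ of Ref. [5]. States related by the mirror symmetry $(\phi,p_\phi)\to(-\phi,-p_\phi)$ are identified.

All limits are taken along sequences with $\epsilon\to0$ and $(\Lambda,\delta)\to(\Lambda_0,\delta_0)$, where

$$
\Lambda_0>\tfrac53\sqrt{1+\delta_0^2}. \tag{3}
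$$

This condition excludes the 2:1 resonance of the modes. For equal end masses it reads $m_2>2m_1/3$. It holds for the three examples $m_1=1$, $m_2=5$, $m_3=1,\,1.3,\,2$ of Ref. [5].

## III. Theory

### A. Fast small vibration

Let $\boldsymbol\xi=(l_1+l_2-2,\;l_1-l_2)/\sqrt2$ be the in-phase and antiphase extensions. Their inverse mass matrix is

$$
W=\Lambda+\delta\sigma_1+u\sigma_3,\qquad u=-\cos\phi, \tag{4}
$$

where $\sigma_j$ are the Pauli matrices. The frequencies of mode-1 and mode-2 are $\omega_{1,2}=\sqrt{\Lambda\mp\rho}$, with $\rho=\sqrt{u^2+\delta^2}$. Condition (3) says that $\omega_2<2\omega_1$ for all $\phi$.

At $\boldsymbol\xi=0$ the kinetic energy is

$$
\frac12\dot{\boldsymbol\xi}\cdot W^{-1}\dot{\boldsymbol\xi}
+\frac{(\dot\phi-\mathbf c\cdot W^{-1}\dot{\boldsymbol\xi})^2}{2Q},
\qquad
Q=\frac{2(\Lambda-u)(\Lambda^2-\delta^2-1)}{\Lambda^2-\rho^2}, \tag{5}
$$

with $\mathbf c=(\sqrt2\sin\phi,0)$. We make the point transformation

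$$
\boldsymbol\xi=\epsilon W^{1/4}\mathbf x,\qquad \phi_{\rm old}=\phi+\epsilon\,\mathbf c\cdot W^{-3/4}\mathbf x,
$$

and denote the new momenta by $\epsilon^2\mathbf y$ and $\epsilon p$. With $\mathbf z=(\mathbf x+i\mathbf y)/\sqrt2$, the Hamiltonian $\mathcal H=H/\epsilon^2$ becomes

$$
\mathcal H=\mathcal H_0+O(\epsilon),\qquad
\mathcal H_0=\tfrac12Qp^2+v+\bar{\mathbf z}\cdot W^{1/2}\mathbf z. \tag{6}
$$

The brackets are $\{x_j,y_j\}=1$ and $\{\phi,p\}=\epsilon$.

The in-phase and antiphase actions are $|z_1|^2$ and $|z_2|^2$. Write the components of $\mathbf z$ in the eigenbasis of $W$ as $w_j=\sqrt{I_j}\,e^{-i\theta_j}$. Mode-$j$ then has action $I_j$ and energy $\epsilon^2\omega_jI_j$. We also use the canonical pairs $(J,\chi)$ and $(D,\psi)$, where

$$
J=I_1+I_2,\quad \chi=\frac{\theta_1+\theta_2}2,\quad D=\frac{I_2-I_1}2,\quad \psi=\theta_2-\theta_1 .
$$

With $\mathbf s=\frac12\bar{\mathbf z}\cdot\boldsymbol\sigma\mathbf z$ and $\bar\omega=(\omega_1+\omega_2)/2$,

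$$
\bar{\mathbf z}\cdot W^{1/2}\mathbf z=I\cdot\omega=\bar\omega J+(\delta,0,u)\cdot\mathbf s/\bar\omega . \tag{7}
$$

In the eigenframe, $\mathbf s$ has components $\mathbf n=(\sqrt{I_1I_2}\cos\psi,\sqrt{I_1I_2}\sin\psi,D)$.

Let $q\geq1$ be the number of derivatives required by the KAM theorem of Sec. IV B, and set

$$
\gamma=\frac1{20q},\qquad \mu=\epsilon^\gamma,\qquad r=\epsilon^{1/2-2\gamma}.
$$

**Lemma 1.** (a) An analytic exact symplectic change of variables, $O(\epsilon)$-close to the identity, gives

$$
\mathcal H=\hat{\mathcal H}+O(\epsilon^3),\qquad \hat{\mathcal H}=\mathcal H_0+\epsilon\mathcal H_1+\epsilon^2\mathcal H_2 .
$$

Here $\mathcal H_1$ and $\mathcal H_2$ are polynomials in $(J,\mathbf s,p)$ with coefficients analytic in $\phi$. The function $\mathcal H_1$ is affine in $\mathbf s$, and its coefficients of $s_1,s_2$ are $O(\delta)$.

(b) Where $\rho\ge\mu r$, a second exact symplectic change, which preserves $J$, gives

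$$
\hat{\mathcal H}=N(I,\phi,p)+O(\epsilon^3),\qquad N=\mathcal H_0+O(\epsilon/\rho).
$$

It moves $\mathbf w$ by $O(X)$ and $\phi$ by $O(\epsilon X)$, where $X=\epsilon\delta/\rho^3+\epsilon^2/\rho$.

These estimates hold for $(\mathbf z,\bar{\mathbf z},p)$ in any fixed bounded complex set. The angle $\phi$ may lie in a fixed strip in (a), and within $c\rho$ of a real point in (b), for a constant $c>0$. Both changes respect time reversal and the mirror symmetry.

We call the final variables *normal variables*. They differ from those of Eq. (6) by $o(1)$.

### B. Slow large motion

For frozen $I$, the angle moves in the effective potential $V=v+I\cdot\omega$. An orbit leaving the right angle makes an *excursion* toward the straight conformation ($+$) or the folded one ($-$). It may *pass* that conformation, or be *reflected* before reaching it. In both cases it returns to a right angle, and the two sides alternate.

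At the limit parameters $(\Lambda_0,\delta_0)$, we call $I$ *regular* if $I_1,I_2>0$, $V(\pi/2)<E$, and neither excursion tends to an equilibrium. The actions of the two excursions,

$$
S_\pm(I)=\int p\,d\phi,\qquad |p|=\sqrt{2(E-V)/Q}, \tag{8}
$$

are analytic on the open set of regular $I$.

We cut the true motion at the sections $|u|=r$, defined in normal variables. On these sections $(I,\theta)$ are canonical coordinates. The pieces with $|u|\ge r$ are the excursions, and those with $|u|\le r$ are the *passages*. A prime on a variable denotes its value at the end of a piece.

**Lemma 2.** Let $\operatorname{Re}I$ lie in a compact regular set, with $\operatorname{Im}I=O(\epsilon)$ and $\operatorname{Im}\theta=O(1)$. An excursion gives

$$
I'=I+O(\epsilon^2),\qquad \theta'=\theta-\epsilon^{-1}\nabla S^\epsilon_\pm(I)+O(\epsilon), \tag{9}
$$

where $S^\epsilon_\pm\to S_\pm$ uniformly on a fixed complex neighborhood of that set.

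### C. Passage through the right angle

Let $I^0$ lie in a compact regular set, with corresponding values $J^0$ and $D^0$. If $\delta_0=0$, the scaled bending energy at the right angle is $E_b=E-\sqrt\Lambda J^0>0$ to leading order. Define

$$
P=\exp\left(-\frac{\pi\delta^2}{4\epsilon\sqrt{(\Lambda^2-1)E_b}}\right),\qquad
\kappa=\sqrt{P(1-P)},\qquad K=\frac\kappa\epsilon . \tag{10}
$$

If $\delta_0>0$, we set $P=\kappa=K=0$.

**Lemma 3.** Let $\delta\le\mu r$. For real states with $I=I^0+O(\epsilon)$, a passage gives $J'=J+O(\epsilon^2)$, $\mathbf n'=\mathcal R\mathbf n+o(1)$, and

$$
D'=(1-2P)D+2\kappa\sqrt{I_1I_2}\cos(\psi-\psi_0)+o(\kappa+\epsilon). \tag{11}
$$

Here $\mathcal R$ is a rotation with $\mathcal R_{33}=1-2P$. Both $\mathcal R$ and $\psi_0$ depend only on $J^0$, the parameters and the direction of passage.

The error in Eq. (11) remains small relative to $\kappa$ down to $\kappa\asymp\epsilon$. This accuracy is what determines the boundaries.

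**Lemma 4.** Suppose that $K\to0$. Let $\Pi$ be the identity if $P\to0$, and the exchange of the two components if $P\to1$. Put $Y=(I-I^0)/\epsilon$ and $Y'=(I'-\Pi I^0)/\epsilon$. For bounded $Y$, a passage gives

$$
(Y',\theta')=(\Pi Y,\ \Pi\theta+\text{const})+o(1)\quad\text{in } C^q .
$$

## IV. Phase diagram

### A. Setting

By Eqs. (9) and (11), one passage shifts the phase at the next passage by an amount of order $K$. We therefore classify parameters by $K$.

If $P\to1$, then $K\asymp\delta\epsilon^{-3/2}$. If $P\to0$ and $\delta_0=0$, then $\ln K=(1-\delta^2/\delta_c^2)\ln(1/\epsilon)+o(1)$, where

$$
\boxed{\ \delta_c^2=\frac8\pi\sqrt{(\Lambda^2-1)E_b}\;\epsilon\ln\frac1\epsilon .\ } \tag{12}
$$

Table I lists the resulting zones. Every fixed $\delta>0$ belongs to Zone III.

*Table I. The three zones. The last column is proved below.*

| Zone | Definition | Asymmetry | Dynamics |
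|---|---|---|---|
| I | $K\to0$, $P\to1$ | $\delta\ll\epsilon^{3/2}$ | Most orbits keep the in-phase and antiphase actions forever |
| II | $K\to\infty$ | $\delta\gg\epsilon^{3/2}$ and $\delta_c^2-\delta^2\gg\epsilon$ | Mode exchange of order one can be prescribed |
| III | $K\to0$, $P\to0$ | $\delta^2-\delta_c^2\gg\epsilon$ | Most orbits keep $I_1$ and $I_2$ forever |

The action of two consecutive excursions is

$$
S(I)=S_+(I)+S_-(\Pi I).
$$

The theorems assume nondegeneracy of $S$ or $S_\pm$. These assumptions are verified in Sec. IV D.

### B. Perpetual stability in Zones I and III

We use the KAM theorem in the following form [14]. There is an integer $q$ with this property. Let $\mathsf A$ range over a compact set of invertible symmetric matrices, and let $\theta_0\in\mathbb T^2$. Suppose that smooth exact symplectic maps on $[-2,2]^2\times\mathbb T^2$ differ by $o(1)$ in $C^q$ from

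$$
(Y,\theta)\mapsto(Y,\ \theta+\theta_0+\mathsf AY).
$$

Then quasiperiodic invariant graphs $Y=\text{const}+o(1)$ fill $[-1,1]^2\times\mathbb T^2$ up to measure $o(1)$.

**Theorem 1.** Let $I^0$ stay in a compact set on which $I$ and $\Pi I$ are regular and $\det S''\ne0$. Suppose that the parameters are in Zone I or III. Consider the states that start a $+$ excursion with $|I_j-I_j^0|\le\epsilon$.

All but a fraction $o(1)$ of these states lie on invariant tori with quasiperiodic motion. On these tori, uniformly for $t\in\mathbb R$,

$$
|z_j(t)|^2=I_j^0+o(1)\quad\text{(Zone I)},\qquad I_j(t)=I_j^0+o(1)\quad\text{(Zone III)}.
$$

In particular, the pattern of passes and reflections repeats forever.

*Proof.* In the variables $(Y,\theta)$, Lemma 2 and Cauchy's estimates show that an excursion is $o(1)$-close in $C^q$ to

$$
(Y,\theta)\mapsto(Y,\ \theta+\text{const}-S_\pm''Y).
$$

Compose two excursions with two passages and use Lemma 4. The return map has the form required above, with $\mathsf A=-S''(I^0)$. It is exact symplectic, being a Poincaré map on an energy surface. The KAM theorem gives the tori.

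On the tori, the actions at the start of every $+$ excursion are $I^0+O(\epsilon)$. Lemmas 1, 2 and 4 give the stated bounds wherever $|u|\ge r$. In Zone I the eigenframe there is within $O(\delta/r)$ of the in-phase and antiphase frame.

If $\delta>\mu r$, Lemma 1(b) also covers the passages. Otherwise Eq. (B5) below shows that $\mathbf s$ follows the linear equation (B2) up to $o(1)$. In Zone I that equation changes $s_3$ by $O(gT)=o(1)$. In Zone III it changes $D$ by $O(g^{-2})=o(1)$, as noted after Eq. (B3). ∎

The estimates are uniform in $I^0$. By tiling, the theorem extends to any fixed rectangle of actions on which its hypotheses hold uniformly.

### C. Conformation dynamics in Zone II

Fix $J^0$. Let $\mathcal D$ be a compact set of regular values of $D$ on which $\partial_D^2S_\pm\ne0$. Given $0<\eta<1$, call a sequence $D_0,\dots,D_n\in\mathcal D$ *admissible* if

$$
|D_{j+1}-(1-2P)D_j|\le2(1-\eta)\,\kappa\sqrt{(J^0/2)^2-D_j^2}. \tag{13}
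$$

By Eq. (11), the factor $1-\eta$ cannot be replaced by any constant larger than one in the theorem below.

A *seed at $D_0$* is a continuous arc of states at the start of an excursion with three properties:

- $|J-J^0|\le C\epsilon$.
- $\psi$ varies by at most $3\pi$.
- $D$ runs from one end of $[D_0-L\epsilon,D_0+L\epsilon]$ to the other without leaving it.

A segment with fixed $J$ and fixed phases is an example.

**Theorem 2.** Suppose that the parameters are in Zone II. For each $C$ there is an $L$ such that the following holds for small $\epsilon$. For every admissible sequence with $n\le1/\epsilon$, every seed at $D_0$ contains a state whose $j$th excursion starts with

$$
|D-D_j|\le L\epsilon,\qquad j=0,\dots,n.
$$

*Proof.* Each excursion and passage changes $J$ by $O(\epsilon^2)$. Hence $|J-J^0|\le C_1\epsilon$ during the whole construction, with $C_1$ independent of $L$. It suffices to show that a seed at $D_j$ has a subarc that is mapped to a seed at $D_{j+1}$.

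Apply Eq. (9) at the two ends of the seed. Since $|\partial_D^2S^\epsilon_\pm|$ is bounded below, the final values of $\psi$ differ by at least $c_1L-C_2$, with constants $c_1>0$ and $C_2$ independent of $L$. Choose $L$ so that this exceeds $4\pi$. On some subarc, $\psi-\psi_0$ then runs exactly over $[0,\pi]$ modulo $2\pi$.

On this subarc, Eq. (11) shows that $D'$ takes all values between

$$
(1-2P)D_j\pm2\kappa\sqrt{(J^0/2)^2-D_j^2}+o(\kappa).
$$

Because $\epsilon=o(\kappa)$, this range contains $[D_{j+1}-L\epsilon,D_{j+1}+L\epsilon]$. Choose a smaller subarc on which $D'$ runs exactly over that interval.

On the smaller subarc, $\cos(\psi-\psi_0)$ varies by $o(1)$, and hence so do $\psi$ and $\mathbf n$. By Lemma 3, $\mathbf n'$ varies by $o(1)$. It stays away from the poles, so $\psi'$ also varies by $o(1)$. The image is therefore a seed at $D_{j+1}$. ∎

**Corollary 1.** In Zone II, let $\mathcal D_0$ be a compact interval with $\pm\mathcal D_0\subset\mathcal D$ and with $D^0$ in its interior.

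(a) Suppose that $\kappa\to0$. Along some orbit, $D_j$ (if $P\to0$) or $(-1)^jD_j$ (if $P\to1$) traverses $\mathcal D_0$, up to $O(\epsilon)$, within $O(1/\kappa)$ passages.

(b) Consider invariant tori that are continuous graphs over $\theta$ at the start of an excursion. For small $\epsilon$, none has $J=J^0+O(\epsilon)$ and $|D|=|D^0|+o(1)$ on all the sections $|u|=r$. In particular, the tori of Theorem 1 do not exist.

*Proof.* (a) Steps of length $c_2\kappa$ in $D_j$, or in $(-1)^jD_j$, are admissible for a small constant $c_2>0$. Also $1/\kappa=o(1/\epsilon)$.

(b) Take an arc $\Gamma$ in such a graph along which $\psi$ makes one turn. Its time reverse is about to enter a passage. Let $\Gamma'$ be the image of the reversed arc under that passage. By Eq. (11), $D$ varies by at least a constant times $\kappa$ on $\Gamma$ or on $\Gamma'$.

This is already a contradiction unless $\kappa\to0$. In that case $\psi'=\pm\psi+\text{const}+o(1)$, so $\Gamma$ or $\Gamma'$ contains a seed. The construction in (a) gives an orbit on the torus, or on its time reverse, along which $|D|$ changes by a fixed amount. This is again a contradiction. ∎

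Theorem 1 and Corollary 1(b) together show that both boundaries in Table I are sharp.

### D. Nondegeneracy with and without bending potential

**Proposition 1.** (a) For any $v$, the Hessian $S_\pm''$ of a pass is negative definite. Both nondegeneracy assumptions therefore hold for rotations of $\phi$.

(b) If $v=0$ and $\delta_0=0$, then $\partial_D^2S_\pm\ne0$ at every regular $I$.

(c) If $v=0$, then $\det S''\ne0$ for almost every regular $I$, in both Zone I and Zone III.

*Proof.* (a) Differentiating Eq. (8) gives

$$
S_\pm''=-\int\frac{\omega\,\omega^{\rm T}}{Q^2|p|^3}\,|d\phi|. \tag{14}
$$

This is negative definite because $\omega_2/\omega_1$ is not constant.

(b) Put $\rho=\Lambda\sin2x$, so that $\omega_{1,2}=\sqrt\Lambda(\cos x\mp\sin x)$. Then

$$
E-V=2\sqrt\Lambda\,\sin x\,[d(x)-D],\qquad d(x)=\frac{e-J\cos x}{2\sin x},\qquad e=\frac E{\sqrt\Lambda}>J .
$$

Since $d'=(J-e\cos x)/(2\sin^2x)$, the function $d$ decreases from $+\infty$ to its minimum $D_*>0$ over $0<\rho\le1$. An excursion is a pass for $D<D_*$ and a reflection for $D>D_*$.

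Passes are covered by (a). For a reflection, the substitution $y=d(x)-D$ gives

$$
-\partial_DS_\pm\propto\int_0^\infty F_\pm\big(d^{-1}(D+y)\big)\frac{dy}{\sqrt y},\qquad
F_\pm=\frac{\sin^{5/2}x\,(\cos x\mp\sin x)}{e\cos x-J}\sqrt{\frac{\Lambda^2-\rho^2}{1-\rho^2}},
$$

with a positive constant of proportionality. By Eq. (3), $\sin2x<3/5$. Hence $\sin x(\cos x\mp\sin x)$ has the positive derivative $\cos2x\mp\sin2x$. The remaining factors of $F_\pm$ also increase with $x$. Since $d^{-1}$ decreases, $\partial_D^2S_\pm>0$.

(c) By (a), we need only consider $I$ for which some excursion is a reflection. In Zone III both then are. In Zone I exactly one is, because $D_*>0$, and we use the actions on that excursion as coordinates.

For any $\delta_0$, the potential $V$ is concave in $x$ and linear in $I$. The set of reflections is $\{V(\pi/2)<E<\max V\}$. It meets an interval of rays from the origin, each in an interval, and is connected. As $\det S''$ is analytic, it suffices to show that it does not vanish identically there.

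For small $I_1/I_2$, the maximum of $V$ is nondegenerate and lies at the collinear conformations. The boundary of the set thus contains a segment of the line $I\cdot\omega^*=E$, where $\omega^*=\omega(0)$. Near this segment write

$$
I=I^*+y_1\mathbf e+y_2\,\omega^*,\qquad \mathbf e\perp\omega^*,\quad y_2>0 .
$$

The reflections contribute $-\int\omega\,dt$ to $\nabla S$, where $t$ is the slow time. Therefore $\partial_{y_2}S\to-\infty$ uniformly as $y_2\to0$.

Since $\mathbf e\cdot\omega$ vanishes quadratically at the maximum, $\partial_{y_1}S$ extends continuously to $y_2=0$. There it is strictly decreasing in $y_1$, by the computation leading to Eq. (14).

Choose a thin rectangle whose lower side is close enough to $y_2=0$. Each component of $\nabla S$ then has disjoint ranges on one pair of opposite sides. By the Poincaré–Miranda theorem, the image of $\nabla S$ contains an open set. Sard's theorem gives $\det S''\not\equiv0$. ∎

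Thus, without a bending potential, Table I holds for almost every $I$ whose motion crosses the right angle. In Zone III, two reflections form the scissor-like motion, and Theorem 1 makes it perpetual for most initial states. In Zone II, the motion can be designed.

**Corollary 2.** Let $v=0$, and let $P\to P_0$ with $0<P_0<1-(2D_*/J^0)^2$. For small $\epsilon$, every sequence of at most $1/\epsilon$ passes and reflections is realized by an orbit of Eq. (2).

*Proof.* The condition on $P_0$ is equivalent to

$$
2P_0D_*<2\sqrt{P_0(1-P_0)}\sqrt{(J^0/2)^2-D_*^2}.
$$

For small fixed $\eta$ and $\Delta$, every sequence with values $D_*\pm\Delta$ is therefore admissible. Apply Theorem 2. ∎

## V. Summary

We have derived the phase diagram of the asymmetric three-body chain at small amplitude. It is governed by the single number $K=\sqrt{P(1-P)}/\epsilon$. For $K\to0$, most motions keep their type forever. For $K\to\infty$, the corresponding tori are absent and admissible mode exchanges are realized. The boundaries are $\delta\asymp\epsilon^{3/2}$ and Eq. (12).

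The results are asymptotic, and they do not describe the boundary layers $K\asymp1$. Theorem 2 constructs orbits but does not give their statistics. We have also excluded the 2:1 resonance, pure modes and separatrices. The simulations of Ref. [5] start near a pure mode and a separatrix at finite amplitude, so their boundaries need not coincide with those found here for generic excitation. These cases, and longer chains, are left for future work.

## Appendix A: Proofs of Lemmas 1 and 2

**Lemma 1(a).** The coefficient of $\epsilon^j$ in $\mathcal H$ is a polynomial of degree at most $j+2$ in $(\mathbf z,\bar{\mathbf z},p)$. Poisson brackets preserve this property.

Consider the fast bracket with $\bar{\mathbf z}\cdot W^{1/2}\mathbf z$, acting on polynomials of bidegree $(m,n)$ in $(\mathbf z,\bar{\mathbf z})$. Up to a factor $\pm i$, each eigenvalue is a sum of $m$ frequencies minus a sum of $n$ frequencies. If $m>n$ and $m+n\le4$, then $n\le1$, and the eigenvalue is at least $\min(\omega_1,2\omega_1-\omega_2)>0$. The case $m<n$ is symmetric.

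The operator therefore has an inverse that is analytic in $\phi$ and the parameters, even at $\rho=0$. Two Lie transformations remove all terms with $m\ne n$ at orders $\epsilon$ and $\epsilon^2$. The remaining terms are polynomials in $(J,\mathbf s,p)$, and at order $\epsilon$ they have $m=n\le1$.

At $\delta=0$ the construction commutes with the exchange of the two ends, $z_2\to-z_2$. This exchange reverses $s_1$ and $s_2$, so their coefficients in $\mathcal H_1$ are $O(\delta)$.

**Lemma 1(b).** Let $\vartheta=\arg(u+i\delta)$. The rotation from $\mathbf z$ to $\mathbf w$ is canonical when $p$ is shifted by $\pm\epsilon s_2\,d\vartheta/d\phi=O(\epsilon\delta/\rho^2)$. We obtain

$$
\hat{\mathcal H}=\mathcal H_0(I,\phi,p)+R,\qquad R=O(\epsilon/\rho).
$$

By (a) and $\sin\vartheta=\delta/\rho$, the part $\tilde R$ of $R$ with zero mean in $\psi$ is $O(\epsilon\delta/\rho^2+\epsilon^2)$.

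Remove $\tilde R$ with the zero-mean generator $(\omega_2-\omega_1)^{-1}\int\tilde R\,d\psi$. It is analytic in $(\mathbf w,\bar{\mathbf w})$ and has size $O(\tilde R/\rho)=O(X)$.

By Cauchy's estimates, a derivative in $\phi$ costs a factor $1/\rho$, and other derivatives cost a constant. The new terms come from the slow bracket with $\mathcal H_0$ and from brackets with $R$. Both are $O(\tilde R\,\epsilon/\rho^2)$, and $\epsilon/\rho^2=O(\mu^2)$. A fixed finite number of steps therefore reduces $\tilde R$ to $O(\epsilon^3)$. The first step dominates the displacement.

All these generators commute with $J$. The zero-mean choice preserves the discrete symmetries. ∎

**Lemma 2.** For the Hamiltonian $N$, the actions are constant and $d\theta/d\phi=-\epsilon^{-1}\partial_Ip$ on $N=E$. This gives Eq. (9) without errors, with $S_\pm^\epsilon=\int p\,d\phi$. Convergence to $S_\pm$ follows from $\epsilon/r\to0$ and $r\to0$.

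Now include the remainder. Near the two ends of the excursion, use $\phi$ as time. The energy surface is $p=p_N(I,\phi)+O(\epsilon^3)$, where $p_N$ has bounded derivatives in $I$. Hence

$$
\frac{dI}{d\phi}=O(\epsilon^2),\qquad \frac{d\theta}{d\phi}=-\epsilon^{-1}\partial_Ip_N+O(\epsilon^2).
$$

In the middle part $\rho$ is bounded below. Gronwall's inequality over a time $O(1/\epsilon)$ gives errors $O(\epsilon^2)$ in $(I,\phi,p)$, and hence $O(\epsilon)$ in $\theta$.

Throughout, $(I,\phi,p)$ have imaginary parts $O(\epsilon)$. Thus $\operatorname{Im}\theta$ stays bounded and Lemma 1 applies. ∎

## Appendix B: Proofs of Lemmas 3 and 4

If $\delta>\mu r$, the proof of Lemma 2 applies to a passage, with an action integral of size $O(r)$. This proves Lemma 4 in that case.

From now on $\delta\le\mu r$. We take $u$ increasing, since the other direction is obtained by exchanging the components of $\mathbf z$. In steps 1–4 we use $\hat{\mathcal H}$, which conserves $J$ and gives a closed system for $(\mathbf s,\phi,p)$. Step 5 restores the remainder.

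### 1. Local equation

Allow complex states with $|J-J^0|\le r$, $|u|\le3r$ and bounded $\mathbf s$. Equations (5)–(7) and energy conservation give

$$
\bar\omega\dot u=b\,[1+O(r)],\qquad b=2\epsilon\sqrt{(\Lambda^2-1)E_b}.
$$

Set $\tau=u/\sqrt b$, $g=\delta/\sqrt b$ and $T=r/\sqrt b$. Then $P=e^{-\pi g^2/2}$, $g/T\le\mu$ and $rT^3=o(\mu)$. The equation $\dot{\mathbf s}=\nabla_{\mathbf s}\hat{\mathcal H}\times\mathbf s$ becomes

$$
\frac{d\mathbf s}{d\tau}=[1+O(r)]\,(g,0,\tau)\times\mathbf s+O(\sqrt\epsilon). \tag{B1}
$$

By Lemma 1(a), the third component of the last term is $O(\sqrt\epsilon\,\delta+\epsilon^{3/2})$.

Converting to normal variables at either end changes $\mathbf w$ by $O(X)$, where now $X=O(g/T^3+\epsilon^2/r)$. This includes the displacement of the section, which is crossed in a time $O(X)$.

### 2. Linear equation on complex paths

Consider

$$
d\mathbf s/d\tau=(g,0,\tau)\times\mathbf s. \tag{B2}
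$$

The case $g=0$ is immediate, so let $g>0$. In the eigenframe, with $\zeta=\int_0^\tau\sqrt{\tau^2+g^2}\,d\tau$, the equation reads

$$
\frac{d\mathbf n}{d\zeta}=\left(\mathbf e_3-\frac{d\vartheta}{d\zeta}\mathbf e_2\right)\times\mathbf n,
\qquad \frac{d\vartheta}{d\zeta}=-\frac g{(\tau^2+g^2)^{3/2}}. \tag{B3}
$$

On the real axis, $d\vartheta/d\zeta$ has supremum and total variation $O(g^{-2})$. For large $g$, one integration by parts shows that $D$ varies by $O(g^{-2})$.

Write $\tau=g\sinh(\alpha+i\beta)$. Then

$$
\operatorname{Im}\zeta=\frac{g^2}4(2\beta+\cosh2\alpha\,\sin2\beta),\qquad
|d\vartheta|\le\frac{|d\alpha|+|d\beta|}{\cosh\alpha\,\cos\beta}.
$$

On $0\le\beta\le\pi/2$, the first expression is concave in $\beta$, with end values $0$ and $h_*=\pi g^2/4$. Put

$$
h_1=\min\{(1-\gamma/4)h_*,\ 2\ln(1/\epsilon)\}.
$$

For $0\le h\le h_1$, the level curve $\operatorname{Im}\zeta=h$ is a graph $\beta(\alpha)$. It is nonincreasing in $|\alpha|$ and satisfies $\beta\le(1-\gamma/4)\pi/2$. Negative $h$ is symmetric.

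It follows that $\int|d\vartheta|=O(1)$ on each curve. The first term of Eq. (B3) generates a real rotation there. Hence the propagator between any two points of the curve is uniformly bounded.

Cut the curve at $\zeta_\pm=\pm\zeta(T)+ih$. Its ends are within $O(h_1/T)$ of $\pm T$, and so lie in the domain of Lemma 1(b). The retained part has length $O(T)$ and lies in $|\tau|\le2T$. On the discarded tails, $\int|d\vartheta|=O(g/T)$.

Let $\mathcal E(\zeta)$ be the rotation $\psi\to\psi+\zeta$. The propagator from $\zeta_-$ to $\zeta_+$ is then

$$
\mathcal E(\zeta_+)\,\mathcal S\,\mathcal E(-\zeta_-)+O(g/T). \tag{B4}
$$

The scattering matrix $\mathcal S$ is independent of $h$, because the coupling in Eq. (B3) vanishes at infinity. The Landau–Zener formula [9] states that it is a rotation with $\mathcal S_{33}=1-2e^{-\pi g^2/2}$.

The right-hand sides of Eqs. (B1) and (B2) differ by $O(rT)$. Variation of constants on the retained curve gives

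$$
\mathbf s=\mathbf s^{\rm lin}+O(rT^2). \tag{B5}
$$

For $h=0$ this proves $\mathbf n'=\mathcal R\mathbf n+O(\mu)$.

For general $h$, let $G(h,\psi)=D'-D$ be the change in normal variables along the curve. Equations (B4) and (B5) give

$$
G=-2PD+2\kappa\sqrt{I_1I_2}\cos(\psi-\psi_0-ih)+O(\mu). \tag{B6}
$$

This holds for $D$ in a fixed complex neighborhood of $D^0$ and $|\operatorname{Im}\psi|\le M+1$, for any fixed $M$.

### 3. Relative error

We prove Eq. (11), also for complex states. By passing to subsequences, we may assume that $g$ has a limit in $[0,\infty]$. If the limit is positive and finite, Eq. (B6) suffices.

*Case $g\to0$.* Here $\kappa\asymp g$. Integrate the third component of Eq. (B1) and use Eq. (B5). The change of $s_3$ differs from the linear one by

$$
O\big(grT^3+\sqrt\epsilon\,\delta T+\epsilon^{3/2}T\big)=o(g+\epsilon).
$$

The errors $O(g/T)$ and $O(X)$ are also $o(g+\epsilon)$. This gives Eq. (11).

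*Case $g\to\infty$.* Near the ends of the curves, Lemma 1(b) gives

$$
\frac{dD}{d\zeta}=O(\epsilon^2),\qquad \frac{d\psi}{d\zeta}=\nu+O(\epsilon^2),\qquad \nu=1+O(r+\epsilon/r^2)=1+O(\mu),
$$

where $\nu$ is independent of $\psi$. The final value $D'$ is unchanged when the initial point moves along its own orbit. The derivatives of $G$ in $D$ and $\psi$ are bounded, by Eq. (B6). Therefore

$$
\partial_{\zeta_-}G+\nu\,\partial_\psi G=O(\epsilon^2),\qquad \partial_{\zeta_+}G=O(\epsilon^2).
$$

The Fourier coefficients of $G=\sum_kG_ke^{ik\psi}$ consequently satisfy

$$
\partial_hG_k=k\nu G_k+O(\epsilon^2e^{-M|k|}).
$$

Integrate to $h=0$, starting from $h_1$ if $k>0$ and from $-h_1$ if $k<0$. Take the initial values from Eq. (B6), and note that $\mu h_1\to0$. Summing over $k\ne0$ gives, at $h=0$ and for $|\operatorname{Im}\psi|\le M-1$,

$$
G-G_0=2\kappa\sqrt{I_1I_2}\cos(\psi-\psi_0)+O\big(\kappa\mu h_1+\mu e^{-h_1}+\epsilon^2\big).
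$$

If $h_1=2\ln(1/\epsilon)$, then $e^{-h_1}=\epsilon^2$. Otherwise $h_*\le3\ln(1/\epsilon)$, and so $\mu e^{-h_1}\le\epsilon^{\gamma/4}\sqrt P$. In both cases the error is $o(\kappa+\epsilon)$.

It remains to estimate the mean $G_0$. For real $J$, the passage preserves area on the sphere $|\mathbf n|=J/2$, and it is $o(1)$-close to a rotation about the polar axis. Comparing a polar cap with its image gives

$$
\int_0^{2\pi}G\,\partial_\psi\psi'\,d\psi=0 .
$$

This identity extends analytically to complex $J$ and $D$. The derivative $\partial_\psi\psi'=1+o(1)$ has mean one. Hence $G_0=o(\sup|G-G_0|)=o(\kappa+\epsilon)$. Since $P=o(\kappa)$, Eq. (11) follows.

### 4. Common phase

Write $\mathbf z=e^{-i\Phi}\hat{\mathbf z}$, with $\Phi=\int\partial_J\hat{\mathcal H}\,dt$. The vector $\hat{\mathbf z}$ obeys the spinor form of Eq. (B1), so it follows the linear equation up to $O(rT^2)$. For $|J-J^0|\le r$ and real $u$,

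$$
\Phi(u)=\Lambda(u+r)/b+O(r^2/\epsilon). \tag{B7}
$$

Now let $K\to0$. On bounded complex sets of $(Y,\theta)$, steps 2 and 3 give

$$
D'=\pm D+o(\epsilon),\qquad \psi'=\pm\psi+\text{const}+o(1),\qquad \chi'=\chi+f(J,D,\psi),
$$

with the upper sign for $P\to0$. Symplecticity reads

$$
dJ\wedge df+dD'\wedge d\psi'=dD\wedge d\psi .
$$

Together with Cauchy's estimates, it yields

$$
\begin{aligned}
\partial_\psi f&=\partial_\psi D'\,\partial_J\psi'-\partial_JD'\,\partial_\psi\psi'=o(1),\\
\partial_Df&=\partial_DD'\,\partial_J\psi'-\partial_JD'\,\partial_D\psi'=o(1/\epsilon).
\end{aligned}
$$

By Eq. (B7), $f=\text{const}+O(r^2/\epsilon)$ on a disc of radius $r$ in $J$. Hence $\partial_Jf=O(r/\epsilon)$. Thus $f=\text{const}+o(1)$ for bounded complex $(Y,\theta)$, which proves Lemma 4 for $\hat{\mathcal H}$.

### 5. Remainder

Restrict the initial state to $|\operatorname{Im}Y|,|\operatorname{Im}\theta|\le\epsilon/r^2=\epsilon^{4\gamma}$. The phase $\Phi$ is real for real states, so Eq. (B7) and Cauchy's estimates give $\operatorname{Im}\Phi=O(1)$. Hence $(\mathbf z,\bar{\mathbf z})$ stays bounded, and the remainder of Lemma 1(a) is $O(\epsilon^3)$ along the orbit.

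This remainder adds $O(\epsilon^2)$ to $dJ/du$ and $d\hat{\mathbf z}/du$. It changes $J$ by $O(\epsilon^2r)$. The derivative of $d\hat{\mathbf z}/du$ with respect to $J$ is $O(r/\epsilon)$. Variation of constants therefore bounds the change of $\hat{\mathbf z}$ by $O(\epsilon^2r+\epsilon r^3)=O(\epsilon^2)$. The change of $\Phi$ is $O(\epsilon)$.

Consequently $I'$ changes by $O(\epsilon^2)$, which completes the proof of Lemma 3. When $K\to0$, the pair $(Y',\theta')$ changes by $O(\epsilon)$ on a complex neighborhood of width $\epsilon^{4\gamma}$. The $C^q$ norm of this change is $O(\epsilon^{1-4\gamma q})=o(1)$, which completes the proof of Lemma 4. ∎
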